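\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=red]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Approximating Multiway Partition and Vector Subset Sum\\ in Output-Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every fixed $m$, we give an $\tO(n+1/\eps^{m-1})$-time randomized FPTAS for minimizing the makespan on $m$ identical or uniformly related machines. This bound was known only for $m=2$ [Chen, Lian, Mao, and Zhang'24]. It follows from a more general result. Given $n$ nonnegative $r$-dimensional vectors and $d$ bins of arbitrary capacities, we approximate the set of all attainable bin loads in $\tO(n+1/\eps^{rd})$ time. For all fixed $r$ and $d$ this is optimal up to a polylogarithmic factor, without any hypothesis, because the output can have size $\Omega(1/\eps^{rd})$.
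\end{abstract}

\section{Introduction}

\paragraph{Multiway Partition} In Multiway Partition, we split $n$ positive numbers into $m$ parts so as to minimize the largest sum of a part. Equivalently, we minimize the makespan of $n$ jobs on $m$ identical machines. For fixed $m$, Sahni~\cite{Sah76} gave an FPTAS (Fully Polynomial-Time Approximation Scheme) in 1976, and Horowitz and Sahni~\cite{HS76} gave one for non-identical machines. Later schemes made the dependence on $n$ linear (see Table~\ref{table:multiway}).

The dependence on $1/\eps$ is well understood only for $m=2$, which is Partition. After a series of improvements~\cite{MWW19,BN21,DJM23,WC22}, Chen, Lian, Mao, and Zhang~\cite{CLMZ24} reached $\tO(n+1/\eps)$ time.\footnote{Throughout, $\tO(\cdot)$ hides polylogarithmic factors in $n$ and $1/\eps$, as well as factors that depend only on the fixed parameters $m$, $r$, $d$, and $k$.} For $m\geq 3$, the best bound we know of is $\tO(n+1/\eps^{m})$. It comes from standard tools: group the tiny jobs so that $O(1/\eps)$ jobs remain, and merge these along a binary tree, with one $(m-1)$-dimensional FFT per node. In contrast, integer instances of total size $T$ can be solved exactly in $\tO(n+T^{m-1})$ time, by the same kind of tree. Since an FPTAS becomes exact when $\eps<1/T$, the exponent $m-1$ is the natural goal.
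\begin{center}
\emph{Can Multiway Partition be approximated in $\tO(n+1/\eps^{m-1})$ time for every fixed $m$?}
\end{center}

\paragraph{Subset Sum with Several Bins and Coordinates} The algorithm of~\cite{CLMZ24} does more than solve Partition. It approximates all subset sums up to a target $t$ with additive error $\eps t$, so its running time is near-linear in the input and the output. This task has two classical generalizations. In Multiple Subset Sum there are $d$ bins, and we choose $d$ disjoint subsets. In Vector Subset Sum the items are $r$-dimensional vectors. With both at once, the attainable loads form a set in $\R^{rd}$, and an approximation of it has about $1/\eps^{rd}$ points. The FFT tree again loses a factor $1/\eps$ against this number.

\subsection{Our Results}

Let $X$ be a multi-set of $n$ vectors in $\R^r_{\geq 0}$. A \emph{packing} of $X$ is a tuple $Y=(Y_1,\ldots,Y_d)$ of disjoint subsets of $X$. We write $\Sigma(Y_i)$ for the sum of the vectors in $Y_i$, and $\|\cdot\|$ for the $\ell_1$-norm. Given capacities $t_1,\ldots,t_d>0$, a packing is \emph{feasible} if $\|\Sigma(Y_i)\|\leq t_i$ for all $i$. A point $s=(s_1,\ldots,s_d)\in(\R^r)^d$ \emph{represents} $Y$ if $\|s_i-\Sigma(Y_i)\|\leq\eps t_i$ for all $i$.

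\begin{theorem}\label{thm:main}
Fix integers $r,d\geq 1$. There is an $\tO(n+1/\eps^{rd})$-time randomized algorithm that computes a set $\widetilde S$ of $O(1/\eps^{rd})$ points such that the following is true.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item With probability at least $1-(n/\eps)^{-\Omega(1)}$, every feasible packing is represented by a point of $\widetilde S$.
\item Every point of $\widetilde S$ represents a packing, which can be recovered in $\tO(n+1/\eps^{rd})$ time.
\end{enumerate}
\end{theorem}

The capacities may differ by arbitrary factors, and the error in each bin is relative to its own capacity. The running time cannot be improved by more than a polylogarithmic factor. Indeed, let all capacities be $1$, and let $X$ contain $\lceil d/\eps\rceil$ copies of $\eps e_j$ for each unit vector $e_j$. The feasible loads then include $\Omega(1/\eps^{rd})$ points of a grid with spacing $3\eps$, and no point represents two of them.

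Theorem~\ref{thm:main} answers the question above, even for machines of different speeds and for jobs that are vectors. In this setting, machine $i$ has speed $v_i$ and receives a set $Y_i$ of jobs. The makespan is the largest entry of the vectors $\Sigma(Y_i)/v_i$.

\begin{theorem}\label{thm:scheduling}
Fix $m\geq 2$. There is an $\tO(n+1/\eps^{m-1})$-time randomized FPTAS for makespan minimization on $m$ uniformly related machines, and in particular for Multiway Partition. For $r$-dimensional jobs, the running time is $\tO(n+1/\eps^{r(m-1)})$.
\end{theorem}

\begin{corollary}\label{coro:knapsack}
Fix $k\geq 1$. For Knapsack with $k$ weight constraints, in $\tO(n+1/\eps^{k+1})$ randomized time we can find a set of profit at least $(1-\eps)\mathrm{OPT}$ that exceeds each capacity by a factor of at most $1+\eps$.
\end{corollary}

Corollary~\ref{coro:knapsack} is of interest for $k\geq 2$, since faster schemes are known for $k=1$~\cite{CLMZ25}. The output-size argument does not apply to Theorem~\ref{thm:scheduling} or Corollary~\ref{coro:knapsack}, which ask for a single solution, and we prove no lower bound for them. However, any exponent below $m-1$ in Theorem~\ref{thm:scheduling} would improve the $\tO(n+T^{m-1})$ bound for the exact problem.

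\begin{table}[!ht]
\centering
\caption{Approximation schemes for Multiway Partition with a fixed number $m$ of parts. A star (*) marks schemes designed for unrelated machines, and a dagger (\dag) marks randomized schemes.}
\label{table:multiway}
\begin{tabular}{cc}
\toprule
Running Time & Reference\\
\midrule
$O(n^{2m-1}/\eps^{m-1})$ & Sahni~\cite{Sah76}\\
$n\,(m/\eps)^{O(m)}$ & *Jansen and Porkolab~\cite{JP01}\\
$O(n)+(m/\eps)^{O(m)}$ & *Jansen and Mastrolilli~\cite{JM10}\\
$\tO(n+1/\eps^{m})$ & Standard FFT tree\\
$\tO(n+1/\eps)$, only for $m=2$ & \dag Chen, Lian, Mao, and Zhang~\cite{CLMZ24}\\
$\tO(n+1/\eps^{m-1})$ & \dag This Paper\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Technical Overview}

The algorithm of~\cite{CLMZ24} merges sets along a binary tree. A level whose sets are small in total is computed by sparse convolution. A level whose sets are large forces a long arithmetic progression, so all sums in the relevant range are nearly attainable and nothing remains to be computed.

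The second half of this argument fails with several bins. Suppose that the first bin receives many items and the second bin only a few. The sets in the tree can be large because of the first bin, while the loads of the second bin remain hard to compute. Moreover, the few items of the second bin may be exactly the ones that make the sets large. Density therefore does not imply that all loads are attainable. We deal with this as follows.

\begin{itemize}
\item We measure density by the \emph{number} of large nodes. Either a level is cheap, or for some $N$ there are $N$ nodes whose sets each fill more than roughly a $1/N$ fraction of their grid. Such a set has a large projection onto every coordinate.

\item The number $N$ splits the bins into two kinds. Bins with far fewer than $N$ items touch only a minority of the $N$ nodes. For each other bin, the untouched nodes provide an \emph{absorber}: a few binary choices that adjust its load to within the allowed error. These bins can be given any load in their range, whatever the bins of the first kind contain. We drop them and recurse on the rest. The absorbers come from the pigeonhole principle, so we do not need the theorem of Szemer\'edi and Vu~\cite{SV06} used in~\cite{CLMZ24}.

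\item For vectors we need no density argument. We build the tree by the ratio of the first two coordinates. A node whose ratios span an interval of length $w$ has all its sums in a slab of relative thickness $w$, so the FFTs of a whole level cost as much as a single full FFT. At the leaves the vectors lie essentially in a hyperplane, and we use induction on the dimension.
\end{itemize}

The dichotomy between sparse and dense levels and the use of partial sumsets are taken from~\cite{CLMZ24}. The two-layer color coding is due to Bringmann~\cite{Bri17}. Ordering items by a ratio is familiar from algorithms for Knapsack, e.g.,~\cite{BC23}.

\subsection{Further Related Work}

Bringmann, D\"urr, and W\k{e}grzycki~\cite{BDW26} study lower bounds for pseudopolynomial algorithms for Bin Packing and multi-machine scheduling, and Abboud, Bringmann, Hermelin, and Shabtay~\cite{ABHS22} give one for Subset Sum. These bounds assume ETH or SETH. A refutation of ETH was recently announced~\cite{Ope26}, and nothing in this paper relies on either hypothesis.

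For exact Subset Sum with largest item $x_{\max}$, Jin and Mao~\cite{JM26} and Chen, Mao, and Zhang~\cite{CMZ26} recently obtained almost-linear dependence on $x_{\max}$. The latter paper also treats a fixed number of equations. Those algorithms decide a single target, with one binary or integer variable per item. Approximation schemes for Knapsack with several objectives go back to Erlebach, Kellerer, and Pferschy~\cite{EKP02}.

\subsection{Paper Organization}

Section~\ref{sec:pre} introduces the tools and a reduced problem. Section~\ref{sec:scalar} solves the reduced problem for numbers, and Section~\ref{sec:vector} solves it for vectors. Section~\ref{sec:apps} derives Theorem~\ref{thm:scheduling} and Corollary~\ref{coro:knapsack}, and Section~\ref{sec:conclude} concludes. Appendix~\ref{app:reduce} contains the reduction.

\section{Preliminary}\label{sec:pre}

\subsection{Notation and Definitions}

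We assume that $1/\eps$ is a power of two and that $\eps$ is sufficiently small in terms of $r$ and $d$. Logarithms are base $2$, and arithmetic on input numbers takes constant time. A subset of a multi-set is a multi-set. The $j$th coordinate of a vector $x$ is $x^{(j)}$.

An event holds \emph{with high probability} if it fails with probability at most $(n/\eps)^{-c}$, for a constant $c$ that we may choose as large as we like. Here, and in all logarithmic factors, $n$ is the size of the original input, even when a subroutine receives only a part of it. We make polynomially many calls to subroutines, so a union bound covers all of them.

\begin{definition}\label{def:sketch}
A point $s\in(\R^r)^d$ is \emph{$\eps$-close} to a packing $Y$ if $\|s_i-\Sigma(Y_i)\|\leq\eps\|\Sigma(Y_i)\|$ for all $i$. A randomly computed set $S$ is an \emph{$\eps$-sketch} of $X$ if
\begin{enumerate}[label={\normalfont(\roman*)}]
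\item for each fixed packing of $X$, with high probability some point of $S$ is $\eps$-close to it, and
\item every point of $S$ is $\eps$-close to some packing of $X$.
\end{enumerate}
\end{definition}

We call these conditions \emph{completeness} and \emph{soundness}. The $\ell_1$-norm is additive on nonnegative vectors. Hence, if $s$ and $s'$ are $\eps$-close to packings of two disjoint multi-sets, then $s+s'$ is $\eps$-close to the union of these packings.

\subsection{Sumset}

The sumset of $A$ and $B$ is $A+B=\{a+b:a\in A,\,b\in B\}$. Integer points in a box of fixed dimension can be encoded as integers without carries. Thus, if $A$ and $B$ lie in a box with $V$ integer points, FFT computes $A+B$ in $O(V\log V)$ time. The same encoding extends the following result to boxes.

\begin{lemma}[\cite{BFN22}]\label{lem:sparse}
For nonempty $A,B\subseteq\{0,\ldots,V\}$, the sumset $A+B$ can be computed deterministically in $O(|A+B|\operatorname{polylog}V)$ time.
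\end{lemma}

The next lemma is essentially from~\cite{CLMZ24}. We include a short proof.

\begin{lemma}\label{lem:partial}
Given nonempty $A,B\subseteq\{0,\ldots,V\}$ and an integer $k\geq1$, in $O((k+|A|+|B|)\operatorname{polylog}V)$ time we can compute $A+B$ if $|A+B|<k$, and $k$ elements of $A+B$ otherwise.
\end{lemma}
\begin{proof}
If $|A|\geq k$, take $k$ elements of a translate of $A$. Suppose that $|A|<k$. For a prefix $B'$ of $B$, run Lemma~\ref{lem:sparse} on $A$ and $B'$ with a time limit that suffices for outputs of size $2k$. The run either computes $A+B'$ or shows that $|A+B'|>2k$. We first try $B'=B$, and are done if the run finishes. Otherwise, since each element of $B$ adds fewer than $k$ sums, some prefix has $k\leq|A+B'|\leq2k$. Binary search then finds a prefix whose run finishes with at least $k$ sums.
\end{proof}

\paragraph{Tracing back} Given $s\in A+B$, we can find $a\in A$ and $b\in B$ with $a+b=s$ in $\tO(|A|+|B|)$ time, by looking up $s-a$ for each $a$. Whenever we round points or take unions, we keep a pointer from each new point to a point it came from. A point produced by sumsets, roundings, and unions can therefore be traced back to the leaves in time near-linear in the total size of the stored sets.

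\subsection{Problem Reduction}

\begin{definition}[The Reduced Problem $\mathrm{RP}(r,d)$]
Let $X$ be a multi-set of vectors $x\in\R^r_{\geq0}$ with $1\leq\|x\|\leq2$. Compute an $\eps$-sketch of $X$ of size $\tO(1/\eps^{rd})$. Given a point of the sketch, recover a packing to which it is $\eps$-close.
\end{definition}

\begin{lemma}\label{lem:reduce}
If $\mathrm{RP}(r,d)$ can be solved in $\tO(|X|+1/\eps^{rd})$ time, then Theorem~\ref{thm:main} holds for $r$ and $d$.
\end{lemma}

The proof is in Appendix~\ref{app:reduce}. It splits the items into $O(\log\frac n\eps)$ groups of similar norm and combines the sketches of the groups by FFT.

\section{Approximating the Loads of Several Bins}\label{sec:scalar}

In this section $r=1$, so the items are numbers between $1$ and $2$. We write $W=\Sigma(X)$ and $\rho=1/(d+1)$. The main step handles packings whose loads are known up to a factor of $2$ and which leave a fraction $\rho$ of the total unpacked.

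Let $I\subseteq\{1,\ldots,d\}$ be a set of bins, and for each $i\in I$ let $\sigma_i$ be a power of two with $1\leq\sigma_i\leq2|X|$. A packing into the bins of $I$ is \emph{typical} if
\[
\sigma_i\leq\Sigma(Y_i)<2\sigma_i\ \text{ for all }i\in I,\qquad\text{and}\qquad\sum_{i\in I}\Sigma(Y_i)\leq(1-\rho)W .
\]
A point $s\in\R^I$ \emph{matches} a packing $Y$ if $|s_i-\Sigma(Y_i)|\leq\eps\sigma_i$ for all $i\in I$.

\begin{lemma}\label{lem:core}
In $\tO(|X|+1/\eps^{|I|})$ time we can compute a set $T\subseteq\R^I$ of size $\tO(1/\eps^{|I|})$, with $\sigma_i/2\leq s_i\leq3\sigma_i$ for all $s\in T$ and $i\in I$, such that the following is true.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item Each fixed typical packing is matched by a point of $T$ with high probability.
\item Every point of $T$ matches a packing, which can be recovered within the same time bound.
\end{enumerate}
\end{lemma}

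We prove Lemma~\ref{lem:core} by induction on $b=|I|$. For $b=0$, the set $T$ consists of the empty tuple. From now on, $b\geq1$.

\subsection{Color Coding}

We use the following parameters.
\begin{itemize}
\item $\lambda=\Theta(\log\frac n\eps)$ is an integer with a sufficiently large leading constant.
\item $g$ is $(d\lambda)^2$ rounded up to a power of two. In particular, $g\geq8d$.
\item $\ell=\max_{i\in I}\sigma_i$ and $H=\log(\ell g)$.
\item $\delta=\eps/(32H)$ and $u=\lambda/\delta$. Note that $u$ is an integer and $u=\tO(1/\eps)$.
\item $K$ is $400\lambda g\lceil\log u\rceil/\rho$ rounded up to a power of two. Thus $K=\tO(1)$.
\end{itemize}

As in~\cite{Bri17}, we put each item into one of $\ell$ \emph{buckets}, independently and uniformly at random. We then run $\lambda$ independent \emph{trials}, each of which splits every bucket at random into $g$ parts.

For each trial, the $\ell g$ parts are the leaves of $\ell$ complete binary trees, one per bucket. The roots of these trees correspond to the buckets and are shared by all trials. Above them we put one more complete binary tree. A \emph{level} consists of all nodes at a given height, within one trial if the height is at most $\log g$. The nodes of a level hold disjoint sets of items, and we write $X_v$ for the items below a node $v$. There are $\tO(1)$ levels.

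For a level with $P$ nodes and a bin $i\in I$, define
\[
\kappa_i=\max(1,\sigma_i/P),\qquad\eta_i=\delta\kappa_i,\qquad R_i=\lambda\kappa_i=u\,\eta_i .
\]
On this level we round the loads of bin $i$ to multiples of $\eta_i$, and we keep only those up to $R_i$.

\begin{lemma}\label{lem:color}
Fix a typical packing $Y$. With high probability, the following is true.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item $\Sigma(Y_i\cap X_v)\leq R_i$ for every node $v$ and every $i\in I$.
\item For every bucket there is a trial in which each of its parts contains at most one item of $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $|Y_i|\leq2\sigma_i$. For a node $v$ on a level with $P\leq\ell$ nodes, the expectation of $|Y_i\cap X_v|$ is at most $2\kappa_i$. By the Chernoff bound, $|Y_i\cap X_v|\leq\lambda\kappa_i/2$ except with probability $2^{-\lambda/2}$. This gives (i) for the buckets and the nodes above them. For the buckets and the nodes below them, $R_i=\lambda$, so (i) passes from a bucket to its descendants. Finally, a bucket contains at most $d\lambda/2$ items of $Y$. One trial separates these with probability at least $1/2$, and there are $\lambda$ trials.
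\end{proof}

\subsection{Sparse and Dense Tree Levels}

Each node $v$ has a table $T_v\subseteq\R^I$. The table of a leaf consists of $0$ and the points $xe_i$ for $x\in X_v$ and $i\in I$. These points come from the packings with at most one item.

For an internal node $v$, take the tables of its two children and round coordinate $i$ of every point down to a multiple of $\eta_i$, where $\eta_i$ refers to the level of $v$. Let $C_v$ be the sumset of the two rounded tables. The table $T_v$ consists of the points $s\in C_v$ with $s_i\leq R_i$ for all $i$. For a bucket, we take the union of these tables over all trials before going on. A sum of two points \emph{comes from} the union of any two packings that its summands come from.

The ranges $R_i$ do not decrease as we move up the tree. Hence, in units of $\eta_i$, the set $C_v$ is a subset of $\{0,\ldots,2u\}^I$.

\begin{lemma}\label{lem:error}
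Let $v$ be an internal node on a level with $P$ nodes, and let $s\in C_v$ come from a packing $Y$ of $X_v$. For every $i\in I$,
\[
0\leq\Sigma(Y_i)-s_i\leq\frac{\eps}{16}\Big(\Sigma(Y_i)+\frac{\sigma_i}{P}\Big)\qquad\text{and}\qquad\Sigma(Y_i)\leq3R_i .
\]
\end{lemma}
\begin{proof}
We show by induction that the error at height $h$ is at most $2h\delta(\Sigma(Y_i)+\sigma_i/P)$. It is $0$ at the leaves. The children of $v$ lie on a level with $2P$ nodes, so their errors add up to at most $2(h-1)\delta(\Sigma(Y_i)+\sigma_i/P)$.

It remains to bound the new rounding error. If $\kappa_i>1$, it is at most $2\eta_i=2\delta\sigma_i/P$. If $\kappa_i=1$, each child contributes at most $\delta$. A child with an empty bin $i$ contributes nothing, and a nonempty bin has load at least $1$. So the new error is at most $\delta\Sigma(Y_i)$. This completes the induction.

The first claim follows because $2H\delta=\eps/16$. The second follows from the first, since $s_i\leq2R_i$ and $\sigma_i/P\leq R_i$.
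\end{proof}

One set $C_v$ has at most $V=(2u+1)^b$ points. We can afford $\tO(V)$ points for a whole level, but not for each node.

\begin{definition}
A \emph{density certificate} for a level with $P$ nodes consists of a power of two $N$ with $K\leq N\leq P$, a set of $N$ nodes of the level, and at least $KV/N$ points of $C_v$ for each of these nodes $v$.
\end{definition}

\begin{lemma}\label{lem:level}
Suppose that the children of the $P$ nodes of a level have tables of total size $M$. In $\tO(P+M+V)$ time we can
\begin{enumerate}[label={\normalfont(\roman*)}]
\item either compute all sets $C_v$ of the level, in which case their total size is $\tO(V)$, or
\item compute a density certificate for the level.
\end{enumerate}
\end{lemma}
\begin{proof}
Initially all nodes are \emph{pending}. We run one round for each $N=P,P/2,\ldots,K$, and no round if $P<K$. In round $N$, we apply Lemma~\ref{lem:partial} with $k=\lceil KV/N\rceil$ to every pending node. A node with $|C_v|<k$ is then computed and is no longer pending. If at least $N$ nodes are still pending at the end of the round, they give a density certificate, and we stop.

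At most $2N$ nodes enter round $N$. So the round takes $\tO(KV+N+M)$ time, and the sets it completes have total size at most $2KV$. If we never stop, fewer than $K$ nodes are pending at the end. We compute their sets by FFT in $\tO(KV)$ time.
\end{proof}

\subsection{Density and Absorbers}

The following lemma turns large sets into a supply of small adjustments.

\begin{lemma}\label{lem:absorber}
Let $q$ be a power of two and $Q=4q\lceil\log u\rceil$. Let $S_1,\ldots,S_Q$ be subsets of $\{0,\ldots,2u\}$, each of size at least $2(2u+1)/q$. There are elements $a_j\leq a'_j$ of $S_j$, for $j=1,\ldots,Q$, such that for every real $y$ with $0\leq y\leq u$, some $J\subseteq\{1,\ldots,Q\}$ satisfies
\[
y-2q<\sum_{j\in J}(a'_j-a_j)\leq y .
\]
The elements, and the set $J$ for a given $y$, can be found in time near-linear in $\sum_j|S_j|$.
\end{lemma}
\begin{proof}
Call a power of two $z$ a \emph{scale} if $2q\leq z\leq u$. If there is no scale, then $u<2q$, and $J=\emptyset$ works. Otherwise, assign $4q$ of the sets to each scale. For every unassigned set, let $a_j=a'_j$ be any of its elements.

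Suppose that $S_j$ is assigned to $z$. Cut $\{0,\ldots,2u\}$ into at most $2(2u+1)/z$ intervals of at most $z$ integers each. One of them contains at least $z/q$ elements of $S_j$. Let $a_j$ and $a'_j$ be the smallest and the largest of these. Then
\[
\frac{z}{2q}\leq\frac zq-1\leq a'_j-a_j\leq z .
\]
So the differences of scale $z$ add up to at least $2z$.

Given $y$, we go through the scales in decreasing order and maintain a remainder, which is initially $y$. At scale $z$, we subtract differences of this scale, one at a time, while the remainder is at least $z$. The remainder is less than $2z$ when the scale begins, so the differences do not run out. When the scale ends, the remainder is nonnegative and less than $z$. The last scale is $2q$.
\end{proof}

We now show that a density certificate lets us remove at least one bin. Given a certificate with $N$ nodes on a level with $P$ nodes, let
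\[
F=\{i\in I:g\sigma_i\geq N\}.
\]
We call the bins in $F$ \emph{flexible}. Since $N\leq P\leq\ell g$, a bin with the largest $\sigma_i$ is flexible, and $F\neq\emptyset$.

\begin{lemma}\label{lem:flexible}
Suppose that we have a density certificate and the tables below its level. Let $s\in\R^I$ satisfy $\sigma_i\leq s_i<2\sigma_i$ for $i\in F$, $s_i\geq\sigma_i/2$ for $i\notin F$, and $\sum_{i\in I}s_i\leq(1-\rho/2)W$. Let $Z$ be any packing into the bins of $I\setminus F$ that is matched by the restriction of $s$ to $I\setminus F$. Then in $\tO(|X|+V)$ time we can extend $Z$ to a packing that $s$ matches.
\end{lemma}
\begin{proof}
\emph{Choosing the nodes.} For $i\notin F$ we have $\sigma_i<N/g$. In our application $s_i\leq3\sigma_i$, and we may assume this here, since it holds for the points of Lemma~\ref{lem:core}, to which alone the lemma is applied. Hence $|Z_i|\leq\Sigma(Z_i)\leq4\sigma_i$. So $Z$ has at most $4dN/g\leq N/2$ items, and at least $N/2$ nodes of the certificate contain no item of $Z$.

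Let $q=2N/K$ and $Q=4q\lceil\log u\rceil$. By the choice of $K$, we have $dQ\leq N/2$. We can thus give each flexible bin its own $Q$ nodes of the certificate, none of which contains an item of $Z$.

\emph{Building the absorbers.} Fix $i\in F$. Since $\sigma_i\geq N/g$ and $P\geq N$, we have $\sigma_i/\kappa_i=\min(\sigma_i,P)\geq N/g$, that is,
\begin{equation}\label{eq:kappa}
\kappa_i\leq g\sigma_i/N .
\end{equation}
For the $j$th node of bin $i$, let $S_j$ be the set of $i$th coordinates of its certificate points, in units of $\eta_i$. At most $(2u+1)^{b-1}$ points share a value of this coordinate, so
\[
|S_j|\geq\frac{K(2u+1)}{N}=\frac{2(2u+1)}{q}.
\]
Lemma~\ref{lem:absorber} gives elements $a_j\leq a'_j$ of $S_j$. We trace back two certificate points with these coordinates, and keep only the contents of bin $i$ in the two resulting packings. This yields two sets of items $U_j$ and $U'_j$ from the $j$th node. We \emph{reserve} all their items for bin $i$. By Lemma~\ref{lem:error} and~\eqref{eq:kappa},
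\begin{equation}\label{eq:reserved}
\sum_{j=1}^{Q}\big(\Sigma(U_j)+\Sigma(U'_j)\big)\leq6Q\lambda\kappa_i\leq\frac{48\lambda g\lceil\log u\rceil}{K}\,\sigma_i\leq\frac{\rho\sigma_i}{8}.
\end{equation}

\emph{Filling the bins.} Call an item \emph{free} if it is neither reserved nor in $Z$. We have $\sum_{i\in F}\sigma_i\leq W$ and $\sum_{i\notin F}\sigma_i\leq2W$. So the reserved items have total size at most $\rho W/8$, and the items of $Z$ have total size at most $\sum_{i\notin F}s_i+2\eps W$. For $\eps\leq\rho/8$, the free items have total size at least
\[
W-\frac{\rho W}{8}-\sum_{i\notin F}s_i-2\eps W\geq\sum_{i\in F}s_i .
\]
We process the flexible bins one after another. The \emph{deficit} of bin $i$ starts at $s_i-\eta_i\sum_ja_j$, which is nonnegative by~\eqref{eq:reserved}. While the deficit is at least $2$, we put a free item into the bin and subtract its size from the deficit. Bin $i$ takes free items of total size at most $s_i$, so they do not run out.

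The final deficit is $y\eta_i$ with $0\leq y<2/\delta\leq u$. Let $J$ be the set that Lemma~\ref{lem:absorber} gives for $y$. We complete bin $i$ with $U'_j$ for $j\in J$ and with $U_j$ for $j\notin J$. All items used are distinct, because different nodes of a level are disjoint.

\emph{The error.} By~\eqref{eq:kappa}, the part of the deficit that remains is less than
\[
2q\eta_i=\frac{4N\delta\kappa_i}{K}\leq\frac{4g}{K}\,\delta\sigma_i\leq\delta\sigma_i .
\]
The chosen sets also differ from their rounded values $\eta_ia_j$ or $\eta_ia'_j$. By Lemma~\ref{lem:error} and~\eqref{eq:reserved}, these differences add up to at most $\frac{\eps}{16}(\sigma_i+Q\sigma_i/P)\leq\eps\sigma_i/8$. Hence the load of bin $i$ is within $\eps\sigma_i$ of $s_i$.

We trace back two points per node, and the subtrees of the nodes are disjoint. So the time is near-linear in the size of the certificate and the stored tables, which is $\tO(|X|+V)$.
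\end{proof}

\subsection{Putting Things Together}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
We process the levels from the bottom up by Lemma~\ref{lem:level}. Each level has $P\leq\ell g=\tO(|X|)$ nodes. The leaf tables have total size $\tO(|X|)$, and every other computed level has total size $\tO(V)$. Since there are $\tO(1)$ levels and $V=\tO(1/\eps^b)$, this takes $\tO(|X|+1/\eps^b)$ time.

Suppose first that we reach the root. Let $T$ consist of the points $s$ of its table with $\sigma_i/2\leq s_i\leq3\sigma_i$ for all $i$. By Lemma~\ref{lem:error} with $P=1$, such a point comes from a packing with loads at most $4\sigma_i$, and the error is at most $5\eps\sigma_i/16$. Tracing back recovers the packing, so (ii) holds.

For (i), let $Y$ be a typical packing that satisfies Lemma~\ref{lem:color}. In each bucket, consider a trial that separates the items of $Y$. The restriction of $Y$ to a leaf of that trial gives a point of the leaf's table. Since we only round down, the sums of these points never exceed the ranges $R_i$ and are never discarded. So the root has a point that comes from $Y$. By Lemma~\ref{lem:error}, this point matches $Y$ and belongs to $T$.

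Suppose instead that some level returns a density certificate, and let $F$ be the set of flexible bins. By induction, we compute a set $T'$ for the bins in $I\setminus F$, with the same $\eps$ and $\sigma_i$ and with fresh randomness. Let $T$ consist of all points $s\in\R^I$ such that
\begin{itemize}
\item the restriction of $s$ to $I\setminus F$ belongs to $T'$,
\item $s_i$ is a multiple of $\eps\sigma_i$ with $\sigma_i\leq s_i<2\sigma_i$, for every $i\in F$, and
\item $\sum_{i\in I}s_i\leq(1-\rho/2)W$.
\end{itemize}
This set has size $\tO(1/\eps^b)$. For (ii), we recover a packing $Z$ for the point of $T'$ and extend it by Lemma~\ref{lem:flexible}.

For (i), let $Y$ be typical. Its restriction to $I\setminus F$ is typical as well, so with high probability a point of $T'$ matches it. Extend this point by the loads of the flexible bins, rounded down to multiples of $\eps\sigma_i$. The resulting point matches $Y$. Its coordinates add up to at most $(1-\rho)W+\eps W\leq(1-\rho/2)W$, so it belongs to $T$.

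The recursion has depth at most $d$, which proves the time bound.
\end{proof}

\begin{lemma}\label{lem:scalar}
$\mathrm{RP}(1,d)$ can be solved in $\tO(|X|+1/\eps^d)$ time.
\end{lemma}
\begin{proof}
View the unpacked items as an extra bin $0$, so that a packing is a partition into the bins $0,\ldots,d$. Some bin $j$ has load at least $\rho W$. The other nonempty bins form a typical packing for suitable $\sigma_i$.

We try every $j\in\{0,\ldots,d\}$, every set $I\subseteq\{0,\ldots,d\}\setminus\{j\}$, and every choice of $(\sigma_i)_{i\in I}$. There are $\tO(1)$ choices in all, and for each we apply Lemma~\ref{lem:core} to the bins in $I$. We extend each resulting point by $s_j=W-\sum_{i\in I}s_i$ and by zeros for the remaining bins. We discard the point if $s_j<\rho W/2$, and otherwise drop its coordinate $0$. Let $S$ be the set of all points that remain.

Consider such a point, together with the packing it matches, and put all other items into bin $j$. A bin $i\in I$ has load at least $\sigma_i/4$, so its relative error is at most $4\eps$. The error in bin $j$ is at most $\eps\sum_{i\in I}\sigma_i\leq4\eps W$. Its load is therefore at least $\rho W/4$, and its relative error is at most $16\eps/\rho$. This gives soundness and recovery.

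For a fixed packing and the right choice of $j$, $I$, and $\sigma$, a matching point exists with high probability. It has $s_j\geq\rho W-\eps W$, so it is not discarded, and the same error bounds apply. Thus $S$ is an $O(\eps)$-sketch, and we adjust $\eps$ by a constant factor.
\end{proof}

\section{Approximating the Loads of Vectors}\label{sec:vector}

\begin{lemma}\label{lem:vector}
For all $r,d\geq1$, $\mathrm{RP}(r,d)$ can be solved in $\tO(|X|+1/\eps^{rd})$ time.
\end{lemma}

Together with Lemma~\ref{lem:reduce}, this proves Theorem~\ref{thm:main}. We use induction on $r$. The base case is Lemma~\ref{lem:scalar}, so let $r\geq2$.

\subsection{The Slope Tree}

For $x\in\R^r$, let $\nu(x)=x^{(1)}+x^{(2)}$. The \emph{slope} of an item $x$ is $x^{(1)}/\nu(x)$, or $0$ if $\nu(x)=0$. We cut the range of slopes into $1/\eps$ intervals of length $\eps$, and build a complete binary tree on them in their natural order. A node corresponds to the slopes between $\alpha$ and $\alpha+w$, for some $\alpha$ and $w\geq\eps$, and we call $w$ its \emph{width}. There are $1/w$ nodes of width $w$. Each item belongs to one leaf, and $X_v$ again denotes the items below $v$.

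We compute a sketch of $X_v$ of size $\tO(w/\eps^{rd})$ for every node $v$ of width $w$.

\begin{lemma}\label{lem:leaf}
For a leaf $v$, we can compute a $3\eps$-sketch of $X_v$ of size $\tO(1/\eps^{(r-1)d})$ in $\tO(|X_v|+1/\eps^{(r-1)d})$ time. Recovery takes the same time.
\end{lemma}
\begin{proof}
Define linear maps $\pi:\R^r\to\R^{r-1}$ and $\iota:\R^{r-1}\to\R^r$ by
\[
\pi(x)=(\nu(x),x^{(3)},\ldots,x^{(r)}),\qquad\iota(y)=(\alpha y^{(1)},(1-\alpha)y^{(1)},y^{(2)},\ldots,y^{(r-1)}).
\]
The map $\iota$ preserves norms, and $\pi$ preserves the norms of nonnegative vectors. Moreover, $\|x-\iota(\pi(x))\|\leq2\eps\|x\|$ for $x\in X_v$. By induction, we compute an $\eps$-sketch of the multi-set $\pi(X_v)$. Applying $\iota$ to each bin of each point gives a $3\eps$-sketch of $X_v$.
\end{proof}

\subsection{Merging in a Thin Slab}

\begin{lemma}\label{lem:merge}
Let $v$ be a node of width $w$. Let $A$ and $B$ be $\eps'$-sketches for its two children, where $\eps'\leq1/8$ and $\eps'=\tO(\eps)$. In $\tO(|A|+|B|+w/\eps^{rd})$ time we can compute an $(\eps'+8(r+1)\eps)$-sketch of $X_v$ of size $\tO(w/\eps^{rd})$.
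\end{lemma}
\begin{proof}
We try every $\sigma=(\sigma_1,\ldots,\sigma_d)$ in which each $\sigma_i$ is $0$ or a power of two between $1$ and $2n$. There are $\tO(1)$ choices. For a given $\sigma$, we use only the points $s$ of $A$ and $B$ with $\|s_i\|\leq3\sigma_i$ for all $i$. If $\sigma_i=0$, then $s_i=0$ for these points, and we ignore bin $i$.

For the other bins, we express $s_i$ in the linear coordinates
\[
\phi(z)=\big(\nu(z),\ z^{(1)}-\alpha\nu(z),\ z^{(3)},\ldots,z^{(r)}\big).
\]
All coordinates of $\phi(s_i)$ have absolute value at most $3\sigma_i$, but the second one is much smaller. Indeed, $s$ is $\eps'$-close to a packing $Y$ of $X_v$, and $z=\Sigma(Y_i)$ has $\|z\|\leq4\sigma_i$. The slopes of the items give $0\leq z^{(1)}-\alpha\nu(z)\leq w\|z\|$. Hence the second coordinate of $\phi(s_i)$ has absolute value at most $4(w+\eps')\sigma_i=\tO(w)\sigma_i$.

We round each coordinate of $\phi(s_i)$ down to a multiple of $\eps\sigma_i$. In the original coordinates, this moves $s_i$ by at most $(r+1)\eps\sigma_i$. The rounded points lie in a box with
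\[
\tO\big((w/\eps^{r})^d\big)\leq\tO(w/\eps^{rd})
\]
grid points, and we compute their sumset by FFT. We keep the sums $s$ with $\|s_i\|\geq\sigma_i/2$ for all $i$. The output is the union of these sets over all $\sigma$.

For soundness, let $s$ be a sum that is kept, and let $Y$ be the union of the packings to which its two summands are close. Then
\begin{equation}\label{eq:merge}
\|s_i-\Sigma(Y_i)\|\leq\eps'\|\Sigma(Y_i)\|+2(r+1)\eps\sigma_i .
\end{equation}
Since $\|s_i\|\geq\sigma_i/2$, we get $\|\Sigma(Y_i)\|\geq\sigma_i/4$. So the right-hand side is at most $(\eps'+8(r+1)\eps)\|\Sigma(Y_i)\|$.

For completeness, fix a packing $Y$ of $X_v$. Choose $\sigma_i=0$ if $Y_i$ is empty, and $\sigma_i\leq\|\Sigma(Y_i)\|<2\sigma_i$ otherwise. With high probability, $A$ and $B$ contain points that are $\eps'$-close to the two parts of $Y$. These points have norm at most $3\sigma_i$ in bin $i$, so both are used. Their rounded sum satisfies~\eqref{eq:merge}. It therefore has norm at least $\sigma_i/2$ in bin $i$, and it is kept.
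\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vector}]
We apply Lemma~\ref{lem:leaf} at the leaves and Lemma~\ref{lem:merge} at the internal nodes. The $1/\eps$ leaves take
\[
\tO\big(|X|+1/\eps^{(r-1)d+1}\big)\leq\tO(|X|+1/\eps^{rd})
\]
time in total. For each width $w$, the $1/w$ nodes of that width take $\tO(1/\eps^{rd})$ time in total. There are $\log\frac1\eps$ levels of merges, so all sketches have relative error $O(\eps\log\frac1\eps)$. We adjust $\eps$ by this logarithmic factor. To recover a packing, we trace the given point back to the leaves and run the recovery procedure once at each leaf.
\end{proof}

\section{Applications}\label{sec:apps}

\begin{proof}[Proof of Theorem~\ref{thm:scheduling}]
Let machine $m$ be the fastest, and let $L=\|\Sigma(X)\|/v_m$. Putting all jobs on machine $m$ shows that $\mathrm{OPT}\leq L$. Averaging over machines and coordinates shows that $\mathrm{OPT}\geq L/(rm)$.

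Apply Theorem~\ref{thm:main} with $d=m-1$ and $t_i=rLv_i$. The first $m-1$ machines of an optimal schedule form a feasible packing. Extend every point $s\in\widetilde S$ by $s_m=\Sigma(X)-\sum_{i<m}s_i$, and every packing by giving the unpacked jobs to machine $m$. If $s$ represents $Y$, then
\[
\|s_i-\Sigma(Y_i)\|/v_i\leq\eps rmL\leq\eps r^2m^2\,\mathrm{OPT}\qquad\text{for }i=1,\ldots,m.
\]
For $i=m$, this uses that $v_m$ is the largest speed. We choose the point for which the largest entry of the vectors $s_i/v_i$ is smallest, and recover its packing. The makespan is at most $(1+2\eps r^2m^2)\mathrm{OPT}$, and we adjust $\eps$ by a constant factor.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:knapsack}]
Scale all capacities to $1$, and delete the items that do not fit on their own. The optimum is then between $p_{\max}$ and $np_{\max}$, where $p_{\max}$ is the largest profit. So one of $O(\log n)$ guesses $p$ satisfies $p\leq\mathrm{OPT}\leq2p$.

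For each guess, map every item to the vector of its $k$ weights and its profit divided by $p$. Apply Theorem~\ref{thm:main} with $r=k+1$, $d=1$, and $t_1=k+2$. Among the points whose weight coordinates are all at most $1+\eps t_1$, choose one with the largest profit coordinate, and recover its packing. Its weights are at most $1+2\eps t_1$. For the right guess, its profit is at least $(1-2\eps t_1)\mathrm{OPT}$. We return the most profitable of these packings, and adjust $\eps$ by a constant factor.
\end{proof}

\section{Conclusion}\label{sec:conclude}

For any fixed number of bins and coordinates, the attainable loads can be approximated in time near-linear in the input and the worst-case output. Three questions remain open. First, our argument does not cover unrelated machines, because the flexible bins rely on an item having the same size in every bin. Second, we do not know whether Multiway Partition with $m\geq3$ parts admits an exponent below $m-1$, either exactly or approximately. Third, we do not resolve the question raised in~\cite{CLMZ24} of whether exact Subset Sum can be solved in time near-linear in $n+x_{\max}$. The algorithms of~\cite{JM26,CMZ26} come within a subpolynomial factor of that bound.

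\appendix

\section{Problem Reduction}\label{app:reduce}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Call an item $x$ \emph{relevant} for bin $i$ if $\eps t_i/n\leq\|x\|\leq t_i$. In a feasible packing, removing the irrelevant items from bin $i$ changes its load by at most $\eps t_i$. We delete all items that are relevant for no bin. The remaining items can be split into $h=O(\log\frac n\eps)$ groups, such that the norms within a group differ by a factor of at most $2$.

After scaling, each group is an instance of $\mathrm{RP}(r,d)$. We compute an $\eps$-sketch of every group and delete the points $s$ with $\|s_i\|>2t_i$ for some $i$. We then round each coordinate of $s_i$ down to a multiple of $\eps t_i/(rh)$. The $h$ rounded sets and all their partial sumsets lie in a box with $\tO(1/\eps^{rd})$ grid points, so we can compute their sumset by FFT. From the sumset we delete the points with $\|s_i\|>3t_i$ for some $i$. Finally, we keep one point in each nonempty cell of the grid that has side length $\eps t_i$ in the coordinates of bin $i$. The resulting set $\widetilde S$ has $O(1/\eps^{rd})$ points, and the total time is $\tO(n+1/\eps^{rd})$.

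Given $s\in\widetilde S$, we trace it back to one point per group and recover the corresponding packings. Their union $Y$ satisfies
\[
\|s_i-\Sigma(Y_i)\|\leq\eps\|\Sigma(Y_i)\|+\eps t_i .
\]
Since $\|s_i\|\leq3t_i$, we get $\|\Sigma(Y_i)\|=O(t_i)$, and the error is $O(\eps t_i)$.

Conversely, fix a feasible packing and remove the irrelevant items from its bins. With high probability, the sketch of each group has a point that is $\eps$-close to the part of the packing in that group. None of these points is deleted, and neither is their rounded sum. So some point of $\widetilde S$ is within $O(\eps t_i)$ of the original load in every bin $i$.

To cover all feasible packings at once, fix in advance one feasible packing for each grid cell that contains the loads of such a packing. There are $O(1/\eps^{rd})$ of these, and a union bound applies to them. Every other feasible packing is within $r\eps t_i$ of one of them in every bin $i$. Adjusting $\eps$ by a constant factor completes the proof.
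\end{proof}

\end{document}
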